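\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Kobayashi conformal maps]{Local rigidity of Kobayashi conformal maps between bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F45, 32M15, 53C24, 17C65}
\keywords{bounded symmetric domain, Kobayashi metric, conformal map, isometric immersion, holomorphicity}

\begin{document}

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain of rank $r\geq2$. We consider nonconstant maps from a connected open subset of $\Omega$ to a bounded symmetric domain $\Omega'$ which preserve the infinitesimal Kobayashi metric up to a variable factor. If $\rk\Omega'\leq r$, every such continuous $W^{1,2}_{\rm loc}$ map extends to a holomorphic or anti-holomorphic totally geodesic embedding of $\Omega$. If $\rk\Omega'\leq 2r-2$, or if $\Omega'$ is of tube type and $\rk\Omega'<2r$, every such $C^2$ map is the product of an embedding of this kind and a nonexpanding map. The bound $2r$ is sharp. For targets of large rank we construct local isometric immersions which shorten every distance.
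\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi metric of a domain is built from its complex structure, and one may ask how far a map that respects the metric has to respect the complex structure. There are two ways to respect the metric. A map may preserve the Kobayashi distance, in which case it is called a totally geodesic isometric embedding, or it may preserve only the lengths of tangent vectors. In positive codimension the second condition is much weaker. For unit balls it imposes no rigidity at all, by Nash's embedding theorem \cite{N56}.

Most known results concern the first condition. Distance preserving maps are holomorphic or anti-holomorphic for strongly convex domains, by Gaussier--Seshadri \cite{GS13}, and for complete disc-rigid domains, by Antonakoudis \cite{A17}. Kim--Seo \cite[Theorem 1.1]{KS22} proved the same for $C^1$ distance preserving maps $\Omega\to\Omega'$ between bounded symmetric domains, when $\Omega$ is irreducible and $\rk\Omega'\leq\rk\Omega$. Lemmens--Walsh \cite{LW25} removed the smoothness assumption and identified the maps with Jordan triple homomorphisms. Both proofs follow geodesics to the boundary, so they need a distance preserving map defined on all of $\Omega$. Hatori \cite{H26} has extended distance preserving \emph{bijections} between connected open subsets to global isometries.

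We show that in rank at least two the rigidity is local and infinitesimal, and that it survives a conformal factor. Throughout, $U\subset\Omega$ is a nonempty connected open set and $k_\Omega$ is the infinitesimal Kobayashi metric. We call a continuous map $f\colon U\to\Omega'$ of class $W^{1,2}_{\rm loc}$ \emph{conformal} if for almost every $x$ there is $\lambda(x)\geq0$ such that
$$
k_{\Omega'}(f(x);df_x(v))=\lambda(x)\,k_\Omega(x;v)\qquad\text{for all }v\in T_x\Omega .
$$
A \emph{standard embedding} is a map $\Omega\to\Omega'$ which, up to automorphisms, is a complex linear or conjugate linear triple homomorphism preserving the rank of vectors. It is holomorphic or anti-holomorphic, and it preserves the Kobayashi distance.

\begin{theorem}\label{main}
Let $\Omega$ and $\Omega'$ be bounded symmetric domains, with $\Omega$ irreducible of rank $r\geq2$, and let $f\colon U\to\Omega'$ be a nonconstant conformal map. Assume that $\rk\Omega'\leq r$, or only that
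\begin{equation}\label{vector-rank}
\rk df_x(v)\leq r\qquad\text{for almost every $x$ and all }v\in T_x\Omega .
\end{equation}
Then $f$ is the restriction of a standard embedding.
\end{theorem}

\begin{corollary}\label{metric}
Let $\Omega$ be irreducible of rank $r\geq 1$ and let $f\colon U\to\Omega'$ be any map. Assume either that $r\geq2$ and $f$ preserves the Kobayashi length of every rectifiable curve, or that $f$ preserves the Kobayashi distance near every point. If \eqref{vector-rank} holds, then $f$ is the restriction of a standard embedding.
\end{corollary}

These maps are locally Lipschitz, so \eqref{vector-rank} makes sense. The corollary contains the results of \cite{KS22,LW25} quoted above. It also gives \cite[Theorem 1.3]{KS22} without smoothness and without continuity at the boundary.

Holomorphicity fails in rank $r+1$: consider $z\mapsto(z,\overline{\ell(z)})\in\Omega\times\Delta$, where $\Delta$ is the unit disc and $\ell\neq0$ is a small linear form. The next theorem says that an extra factor of this kind is all that can occur until the rank nearly doubles.

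\begin{theorem}\label{main-2}
Let $\Omega$ be irreducible of rank $r\geq2$, and assume that
\begin{equation}\label{range}
\rk\Omega'\leq2r-2,\quad\text{or}\quad\Omega'\text{ is of tube type and }\rk\Omega'=2r-1 .
\end{equation}
Let $f\colon U\to\Omega'$ be a nonconstant conformal map of class $C^2$. Then $\lambda\equiv1$, and $f$ takes values in a totally geodesic product $\Omega_1\times\Omega_2\subset\Omega'$, where it has the form
$$
f=(F|_U,\varphi).
$$
Here $F$ is a standard embedding of $\Omega$ onto $\Omega_1$, and $\varphi\colon U\to\Omega_2$ does not increase the Kobayashi metric. The factor $\Omega_2$ may be a point. In particular, if $U=\Omega$, then $f$ preserves the Kobayashi distance.
\end{theorem}

Conversely, every such pair $(F,\varphi)$ preserves $k_\Omega$. Decompositions of this shape were found by Cheung--Li--Poon \cite{CLP04} for complex linear isometries of square matrix algebras, and by Kim--Mok--Seo \cite{KMS23} for certain proper holomorphic maps.

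One might hope that maps preserving $k_\Omega$ in higher rank are totally geodesic whatever the target. This is false.

\begin{theorem}\label{examples}
\begin{enumerate}
\item For every $r$ and every constant $\lambda>1$ there is a real analytic conformal map with factor $\lambda$ from the Siegel domain $\Omega^{III}_r$ to $\Omega^{III}_{2r}$.
\item For every bounded symmetric domain $\Omega$ there are a neighbourhood $U$ of $0$, an integer $N$ and a smooth map $f\colon U\to\Omega^I_{N,N}$ which preserves the infinitesimal Kobayashi metric and strictly decreases the Kobayashi distance between any two distinct points.
\end{enumerate}
\end{theorem}

By (1), the range \eqref{range} is optimal for targets of tube type. For other targets we leave the single rank $2r-1$ undecided. We do not determine the least $N$ in (2), nor whether $C^2$ is needed in Theorem \ref{main-2}.

\section{Preliminaries}

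\subsection{Bounded symmetric domains}
The facts recalled here can be found in \cite{L77,FK94,J68}. We realize $\Omega$ and $\Omega'$ as the unit balls of positive Hermitian Jordan triple systems $V$ and $W$, with product $\{x,y,z\}=(x\bx y)z$. Types I, II and III are the rectangular, skew-symmetric and symmetric complex matrices, with product $\frac12(xy^*z+zy^*x)$. We write $\Sym_r$ for the last of these.

A \emph{tripotent} is an element $c=\{c,c,c\}$. Its Peirce spaces $V_j(c)$, $j=0,1,2$, are the eigenspaces of $c\bx c$ for the eigenvalues $j/2$. They satisfy $\{V_i,V_j,V_k\}\subset V_{i-j+k}$ and $V_2\bx V_0=V_0\bx V_2=0$. For elements of a triple, $x\perp y$ means $x\bx y=0$. The space
$$J(c)=\{x\in V_2(c):\{c,x,c\}=x\}$$
is a Euclidean Jordan algebra with unit $c$, and we write $c'\leq c$ if $c'$ is one of its idempotents. A tripotent is \emph{unitary} if $c\bx c={\rm id}$. Tube type means that the maximal tripotents are unitary.

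A \emph{frame} is a maximal family $e_1,\dots,e_r$ of orthogonal minimal tripotents. Each $v$ equals $\sum s_je_j$ for some frame, with singular values $s_1\geq\dots\geq s_r\geq0$. Its rank is the number of nonzero $s_j$. We put $\|v\|=s_1$ and $|v|^2=\langle v,v\rangle=\sum s_j^2$. The coefficients of $\prod(t-s_j^2)$ are polynomials in $v,\bar v$. Where $s_1$ is simple, $s_1$ and $e_1$ depend real analytically on $v$. We use the following facts.

\begin{enumerate}
\item[(J1)] The set $\mathcal F_c=\{y\in c+V_0(c):\|y\|\leq1\}$ is a face of the closed unit ball. The velocity of a curve of tripotents at $c$ lies in $iJ(c)\oplus V_1(c)$.
\item[(J2)] In a Euclidean Jordan algebra of rank $n$, the infimum of two idempotents $p,q$ has rank at least $\rk p+\rk q-n$.
\item[(J3)] Let $V$ be irreducible. The identity component $K$ of its automorphism group is transitive on frames. Every frame is the diagonal frame of a subtriple $\Sym_r$. If $c$ has rank two, then $V_2(c)$ is a spin factor $\C^n$ with $n\geq3$. Its minimal tripotents are $(\xi+i\eta)/2$ with $\xi,\eta\in\R^n$ orthonormal, and $(\xi+i\eta)\perp(\xi-i\eta)$. Moreover $J(\xi)=\R\xi+i\xi^\perp$ and $J(i\eta)=i\R\eta+\eta^\perp$, with complements taken in $\R^n$.
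\item[(J4)] The map $x\mapsto2\{x,c,\cdot\}$ is a unital Jordan representation of $V_2(c)$ on $V_1(c)$. Every unital Jordan representation of $\Sym_r$ is a multiple of $\C^r$.
\item[(J5)] A complex linear, rank preserving homomorphism of $\Sym_r$ into a triple of type I or II is, after a unitary change of bases, $v\mapsto{\rm diag}(\hat v,0)$. Here $\hat v=v$ in type I, and $\hat v=v\otimes\epsilon$ with $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in type II.
\end{enumerate}
For (J5), note that the real symmetric matrices are mapped unitally into the Hermitian $r\times r$ matrices over $\C$ or $\mathbb H$. One diagonalizes the image of the diagonal frame and then rescales the basis to normalize the images of $E_{1j}+E_{j1}$.

Let $\mathcal M$ be the manifold of minimal tripotents of $V$.

\begin{lemma}\label{pairs}
Let $V$ be irreducible of rank at least two.
\begin{enumerate}
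\item The pairs contained in some $V_2(c)$ with $\rk c=2$ are dense in $\mathcal M\times\mathcal M$.
\item A complex bilinear map on $V$ which vanishes on all orthogonal pairs of minimal tripotents is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The complexification $K^\C$ acts on the connected projective manifold $\mathcal C=\{[e]:e\in\mathcal M\}$, whose tangent space at $[e]$ is $V_1(e)$. Let $e_1\perp e_2$ and $y\in V_1(e_1)$. The element $2y\bx e_1$ of the Lie algebra of $K^\C$ sends $e_1$ to $y$ and $e_2$ to $0$, and the same holds with the indices exchanged. So the orbit of $([e_1],[e_2])$ is open in $\mathcal C\times\mathcal C$. Being an orbit of an algebraic group, it is dense.

The spaces in (1) are the spaces $\{v,V,v\}$ with $\rk v=2$, and $K^\C$ permutes them. This gives (1). For a map $B$ as in (2), the holomorphic function $B(ke_1,ke_2)$ vanishes on $K$, hence on $K^\C$. Thus $B$ vanishes on $\mathcal M\times\mathcal M$.
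\end{proof}

\subsection{The Kobayashi metric on bounded symmetric domains}
Each tangent space of $\Omega$ is a triple isomorphic to $V$. The norm $|\cdot|$ defines an invariant K\"ahler metric, with K\"ahler form $\omega$ and Levi-Civita connection $\nabla$. The triple product is parallel, and the curvature is
\begin{equation}\label{curv}
R(v,w)=-2(v\bx w-w\bx v).
\end{equation}
We have $\exp_0(\sum s_je_j)=\sum\tanh(s_j)e_j$. The Kobayashi metric and distance are given by
$$k_\Omega(x;v)=\|v\|=d^K_\Omega(x,\exp_xv).$$
The domain $\Omega^I_{N,N}$ is biholomorphic to the set of matrices $Z$ with $Y=(Z-Z^*)/2i>0$, and $\Omega^{III}_N$ to its symmetric part. In these models
\begin{equation}\label{tube}
k=\tfrac12\|Y^{-1/2}\,dZ\,Y^{-1/2}\|,\qquad
d^K(iY,iY')=\tfrac12\max_{\xi\neq0}\Bigl|\log\frac{\xi^*Y'\xi}{\xi^*Y\xi}\Bigr| .
\end{equation}

\section{Differentials of conformal maps}

In this section $V$ is irreducible of rank $r\geq2$, and isometries and contractions refer to $\|\cdot\|$. Let $T\colon V\to W$ be a real linear contraction and let $c$ be a tripotent. We denote by $\tau(c)$ the part of the spectral decomposition of $Tc$ with singular value $1$. Thus $Tc\in\mathcal F_p$ if and only if $p\leq\tau(c)$.

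\begin{lemma}\label{face}
If $T(c+y)\in\mathcal F_p$ for some $y\in V_0(c)$ with $\|y\|<1$, then $p\leq\tau(c)$. Moreover $TV_0(c)\perp\tau(c)$. For orthogonal tripotents $c,c'$ we have $\tau(c)\perp\tau(c')$ and $\tau(c)+\tau(c')\leq\tau(c+c')$.
\end{lemma}

\begin{proof}
The point $c+y$ lies in the relative interior of $\mathcal F_c$ and $\mathcal F_p$ is a face, so $T\mathcal F_c\subset\mathcal F_p$. This gives the first claim. The choice $y=0$, $p=\tau(c)$ gives the second, and the third follows from the second.
\end{proof}

For surjective maps the next lemma is due to Dang \cite{D92}.

\begin{lemma}\label{equal}
Let $T$ be a real linear isometry with $\rk Tv\leq r$ for all $v$. Then $T$ is a complex linear or conjugate linear triple homomorphism which preserves singular values.
\end{lemma}

\begin{proof}
Take a frame. By Lemma \ref{face}, $Te_j=\tau(e_j)+y_j$, where the $\tau(e_j)$ are nonzero and orthogonal, and each $y_j$ is orthogonal to all of them. For nonzero real $t_j$, the rank of $T\sum t_je_j$ is $\sum\rk\tau(e_j)+\rk\sum t_jy_j$. Hence each $\tau(e_j)$ is minimal and each $y_j$ is zero. So $T$ preserves orthogonality, singular values and cubes $\{v,v,v\}$.

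Apply (J3) with $e_1,e_2=(\xi\pm i\eta)/2$, and take a unit vector $\zeta\in\R^n$ perpendicular to $\xi$ and $\eta$. In the sequence
$$e_1+e_2=\xi,\qquad i\zeta,\qquad -\eta=ie_1-ie_2,$$
consecutive terms have the form $a+b$, $a-b$ with $a\perp b$ in $\mathcal M$. Their images therefore have the same Peirce spaces. It follows that
$$T(ie_1)\in W_2(Te_1+Te_2)\cap W_0(Te_2)=\C\,Te_1 .$$
As $T$ preserves $|\cdot|$, we get $T(ie_1)=\pm iTe_1$. The sign is constant because $\mathcal M$ is connected. Polarizing the cubes finishes the proof.
\end{proof}

\begin{proposition}\label{linear}
Assume \eqref{range} and let $T$ be a real linear isometry. Then $T=\rho+S$, where $\rho$ is as in Lemma \ref{equal}, $S$ is a contraction and $\rho(V)\perp S(V)$. Moreover $\|Se\|<1$ for $e$ in a dense open subset of $\mathcal M$.
\end{proposition}

\begin{proof}
Let $n_j$ be the minimum of $\rk\tau(c)$ over the tripotents $c$ of rank $j$, and call $c$ \emph{generic} if it attains this minimum. These tripotents form a connected real analytic manifold, and $\rk\tau(c)$ is the order of vanishing of $\prod(t-s_i(Tc)^2)$ at $t=1$. So the generic ones are open and dense. Any finite set of tripotents can be made generic by an element of $K$ close to the identity.

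\smallskip
\emph{Step 1: $n_1=1$ and $n_2=2$.}
Choose a frame such that the sum of every subfamily is generic. For $1\leq j<r$ put $b=e_1+\dots+e_{j-1}$. Then $\tau(b+e_j)$ and $\tau(b+e_{j+1})$ are idempotents of $J(\tau(b+e_j+e_{j+1}))$. Let $p$ be their infimum. Since $T(b+\frac12e_j+\frac12e_{j+1})\in\mathcal F_p$, Lemma \ref{face} gives $p\leq\tau(b)$. By (J2),
$$n_{j+1}-n_j\geq n_j-n_{j-1}.$$
As $n_0=0$ and $n_r<2r$, we obtain $n_1=1$ and $n_2\geq2$.

Suppose that $n_2\geq3$. Then $n_j=2j-1$ for all $j\geq1$, so $W$ is of tube type and of rank $2r-1$, and $T$ sends all maximal tripotents to unitary ones. Put $c=e_2+\dots+e_r$. Then $W_0(\tau(c)+\tau(e_1))=\C q$ for a minimal tripotent $q$. We may choose $q$ so that
$$Tc=\tau(c)+tq,\qquad Te_1=\tau(e_1)+t'q,\qquad0\leq t<1,\quad|t'|<1 .$$
Since $|t+t'|=1$, we have $t>0$. Choose $z\in\C$ with $|z|=1$ such that $x=T(ze_1)$ satisfies ${\rm Im}\langle x,q\rangle=0$. Both $Tc\pm x$ are unitary and $x\perp\tau(c)$, so $q\bx x+x\bx q=0$. Applying this operator to $q$ shows that ${\rm Re}\langle x,q\rangle$ and the $W_1(q)$-component of $x$ vanish. Thus $x\perp q$, and the unitary tripotent $Tc+x$ has the singular value $t<1$. This is a contradiction.

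\smallskip
\emph{Step 2: subspaces of rank two.}
Let $c$ be generic of rank two and let $a\leq c$ be minimal. By Step 1 and Lemma \ref{face}, $\tau(c)=\tau(a)+\tau(c-a)$ and $Ta-\tau(a)\in W_0(\tau(c))$. Hence
\begin{equation}\label{TJ}
TJ(c)\subset W_2(\tau(c))\oplus W_0(\tau(c)).
\end{equation}
If $2a-c$ is generic too, then $\tau(2a-c)=\tau(a)-\tau(c-a)$ has the same Peirce spaces as $\tau(c)$.

Let $Y=V_2(e+e')$, where $e\perp e'$ are minimal and both $e\pm e'$ are generic. Write $e,e'=(\xi\pm i\eta)/2$ and $p=\tau(\xi)$. Choose a unit vector $\xi'\neq\xi$ close to $\xi$ in $\eta^\perp$, and a unit vector $\eta'\neq\eta$ close to $\eta$ in $\xi^\perp$. The tripotents $\xi',i\eta,\xi,i\eta'$ are generic, and by the last paragraph their images under $\tau$ have the same Peirce spaces. Their four Jordan algebras span $Y$ over $\R$. So \eqref{TJ} gives
$$T(Y)\subset W_2(p)\oplus W_0(p).$$

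Let $\rho_Y$ be the first component of $T|_Y$. If $(a,a')$ is a frame of $Y$ close to $(e,e')$, the second components of $Ta$ and $Ta'$ have norm less than $1$. Then $\tau(a),\tau(a')$ form a frame of $W_2(p)$, and $\rho_Ya-\tau(a)$ is orthogonal to both, hence zero. Thus $\rho_Ya$ is a minimal tripotent for all $a\in\mathcal M\cap Y$ near $e$. By analytic continuation the same holds on the connected manifold $\mathcal M\cap Y$. For generic $a\in\mathcal M\cap Y$ it follows that $\tau(a)=\rho_Ya$. Therefore
\begin{equation}\label{orth}
Ta-\tau(a)\perp\tau(b)
\end{equation}
for all generic $a,b\in\mathcal M\cap Y$.

\smallskip
\emph{Step 3.}
By Lemma \ref{pairs}(1), the pairs covered by Step 2 are dense in $\mathcal M\times\mathcal M$. Since $\tau$ is continuous at generic points, \eqref{orth} holds for all generic $a,b\in\mathcal M$. The span of the $\tau(b)$ and the span of the $Ta-\tau(a)$ are thus orthogonal, and their sum contains $T(V)$. Let $\rho$ and $S$ be the two components of $T$. Both are contractions. For generic $e$ we have $\rho e=\tau(e)$ and $\|Se\|<1$. By continuity $\rho$ preserves minimal tripotents, and by Lemma \ref{face} it preserves their orthogonality. So Lemma \ref{equal} applies to $\rho$.
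\end{proof}

We now show that the summand $\rho$ of a differential cannot turn from point to point. Let $\theta$ be the symmetric $r\times r$ matrix of $(1,0)$-forms on $\Sym_r$ given by $\theta(v)=v$.

\begin{lemma}\label{cartan}
Let $\beta$ be a matrix of complex valued $1$-forms with $r$ rows. If $b^*\theta\wedge\beta=0$ for some nonzero $b\in\C^r$, then $\beta$ has type $(1,0)$. If $\theta\wedge\beta=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
The $r$ entries of $b^*\theta$ are independent, so by Cartan's lemma the entries of $\beta$ lie in their span. If $\theta\wedge\beta=0$, apply this to the first two rows of $\theta$. Each column of $\beta$ then has the form $(c_j\theta_{12})_j$. The first row of the equation gives $c_j=0$ for $j\neq2$, and the second gives $c_2=0$.
\end{proof}

The second assertion uses only the independence of the $\theta_{ij}$, $i\leq j$. It therefore holds also for $\bar\theta$, and modulo any $1$-form that is not of type $(1,0)$.

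\begin{proposition}\label{parallel}
Assume \eqref{range} and let $\Omega=\Omega^{III}_r$. Let $f\colon U\to\Omega'$ be a $C^2$ map with $df=\lambda\rho+\sigma$, where $\lambda>0$ and $\rho$ are $C^1$. Suppose that each $\rho_x$ is a complex linear, rank preserving homomorphism whose image is orthogonal to that of $\sigma_x$. Then $\nabla\rho=0$.
\end{proposition}

\begin{proof}
The image of $\rho$ is tangent to one irreducible factor of $\Omega'$. After projecting, we may assume that $W$ is irreducible. At a given point let $u\in V$ be unitary and put $p=\rho u$. The spaces $W_j=W_j(p)$ do not depend on $u$. We have $\rho(V)\subset W_2$ and $\sigma(V)\subset W_0$. The tensor $(\nabla_wdf)v$ is symmetric in $v,w$.

\smallskip
\emph{Step 1: $\lambda$ is constant and $\nabla\rho$ has values in $W_1$.}
Differentiating $\{p,p,\sigma v\}=0$ and using (J1), we see that $\nabla\sigma$ has no $W_2$-component. So the $W_2$-component $B(w,v)$ of $\nabla_w(\lambda\rho)v$ is symmetric. It is complex linear in $v$, hence also in $w$. By (J1), the part of $B(w,u)$ in $J(p)$ is $d\lambda(w)p$. Complex linearity in $w$ gives $B(w,u)=2\partial\lambda(w)\rho u$. Unitary tripotents span $V$, so $B(w,v)=2\partial\lambda(w)\rho v$. This is symmetric only if $d\lambda=0$, and then $B=0$. By (J1) again, $\nabla\rho$ has no $W_0$-component.

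\smallskip
\emph{Step 2: the case $\dim_\C W_0\leq1$.}
Take $u=I$, put $\psi(w)=(\nabla_w\rho)u$, and write $\sigma v=s(v)q$ with a complex valued $1$-form $s$. Differentiating $\rho v=\{p,p,\rho v\}$ gives $(\nabla_w\rho)v=2\{\rho v,p,\psi(w)\}$. Likewise the $W_1$-component of $(\nabla_w\sigma)v$ is $-2\{p,\psi(w),\sigma v\}$. By (J4) we may regard $W_1$ as a space of matrices with $r$ rows, and the symmetry of $\nabla df$ reads
$$\theta\wedge\psi=s\wedge\gamma,\qquad\gamma=2\lambda^{-1}\{p,\psi,q\}.$$
Note that $\gamma$ depends conjugate linearly on $\psi$. Also, $\ker s$ contains an invertible matrix $v$, since the determinant does not vanish on a complex hyperplane of $\Sym_r$.

If $s^{0,1}\neq0$, Lemma \ref{cartan} gives $\psi\equiv0$ modulo $s$. Then $\psi(v)=\gamma(v)=0$, so $v\psi(w)=0$ for all $w$. If $s^{0,1}=0$, the $(1,1)$-part of the equation gives $v\psi^{0,1}=0$. Then $\gamma^{1,0}=0$, and the $(2,0)$-part gives $\theta\wedge\psi=0$. In both cases $\psi=0$, and so $\nabla\rho=0$.

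This settles types IV, V and VI, and type II when $r=2$. Type III is contained in type I with the same rank. There remain type I, and type II with $r\geq3$.

\smallskip
\emph{Step 3: structure equations.}
Choose a local section of ${\rm Sp}(r,\R)\to\Omega$, with Maurer--Cartan form $\left(\begin{smallmatrix}\alpha&\theta\\\bar\theta&\bar\alpha\end{smallmatrix}\right)$. By (J5), $f$ has a local $C^1$ lift to the pseudo-unitary group, or to ${\rm SO}^*$, for which $\rho v={\rm diag}(\hat v,0)$. Put $m=1$ in type I and $m=2$ in type II. The Maurer--Cartan form of the lift is $\left(\begin{smallmatrix}A&\Theta\\\Theta^*&D\end{smallmatrix}\right)$, where $\Theta={\rm diag}(\lambda\hat\theta,\sigma)$ and
$$
A=\begin{pmatrix}\alpha\otimes I_m+\mu&\eta\\-\eta^*&*\end{pmatrix},\qquad
D=\begin{pmatrix}\bar\alpha\otimes I_m+\nu&\beta\\-\beta^*&*\end{pmatrix}.
$$
In type II we have $D=\bar A$. Let $n$ be the number of columns of $\eta$. By \eqref{range}, $n\leq2r-2$ in type II. In type I we take the matrices to have at most as many rows as columns, and then $n\leq r-1$. We have
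$$(\nabla\rho)v=\begin{pmatrix}\mu\hat v-\hat v\nu&-\hat v\beta\\-\eta^*\hat v&0\end{pmatrix}.$$
Step 1 gives $\mu\hat v=\hat v\nu$, so it suffices to prove $\eta=\beta=0$. The form $\mu$ commutes with all $vw^{-1}\otimes I_m$, hence $\mu=I_r\otimes\mu_0$. In type II the relation $\mu_0\epsilon=\epsilon\bar\mu_0$ makes the skew-Hermitian form $\mu_0$ traceless.

The equations $d\Theta+A\wedge\Theta+\Theta\wedge D=0$ and $dA+A\wedge A+\Theta\wedge\Theta^*=0$, together with $d\alpha+\alpha\wedge\alpha+\theta\wedge\bar\theta=0$, give
\begin{gather}
\lambda\hat\theta\wedge\beta+\eta\wedge\sigma=0,\qquad
\lambda\hat\theta^*\wedge\eta+\beta\wedge\sigma^*=0,\label{codazzi}\\
\eta\wedge\eta^*=(\lambda^2-1)(\theta\wedge\bar\theta)\otimes I_m+I_r\otimes\Phi,\label{gauss}
\end{gather}
where $\Phi=d\mu_0+\mu_0\wedge\mu_0$. Equation \eqref{gauss} holds first in the sense of distributions, and it shows that $\Phi$ is continuous. In type II, $\tr\Phi=0$. The rest is linear algebra at one point.

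We shall use a standard device from the theory of flat bilinear forms \cite{M77}. If $L_t$ is a smooth family of linear maps whose rank is maximal at $t=0$, then
\begin{equation}\label{regular}
\dot L_0(\ker L_0)\subset{\rm im}\,L_0 .
\end{equation}

\smallskip
\emph{Step 4: type I.}
The $(1,2)$-entry of \eqref{gauss} is
$$\sum_{j\leq n}\eta_{1j}\wedge\bar\eta_{2j}=(\lambda^2-1)\sum_{j\leq r}\theta_{1j}\wedge\bar\theta_{2j}.$$
Since $n<r$, taking $r$-th exterior powers gives $\lambda=1$. Thus
$$\eta(v)\eta(w)^*-\eta(w)\eta(v)^*=\Phi(v,w)I_r .$$
Each $\eta(v)^*$ kills a unit vector $b\in\C^r$. Multiplying by $b^*$ and $b$ gives $\Phi=0$. Now choose $v$ with $\eta(v)$ of maximal rank. For every $w$, the vector $\eta(w)^*b$ lies in $\ker\eta(v)$, and by \eqref{regular} also in ${\rm im}\,\eta(v)^*$. So it vanishes, that is, $b^*\eta=0$.

By the first equation in \eqref{codazzi} and Lemma \ref{cartan}, $\beta$ has type $(1,0)$. The $(0,2)$-part of the second equation is then $\bar\theta\wedge\eta^{0,1}=0$, so $\eta$ has type $(1,0)$. Evaluating $\eta\wedge\eta^*=0$ on $(w,iw)$ gives $\eta=0$. Finally $\theta\wedge\beta=0$ gives $\beta=0$.

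\smallskip
\emph{Step 5: type II, $r\geq3$.}
Let $\zeta_1,\zeta_2$ be the standard basis of $\C^2$. Let $\mathcal Z$ be the manifold of vectors $z=a\otimes\zeta_1+b\otimes\zeta_2$ with $a,b\in\C^r$ orthonormal. For these, $z^*(I_r\otimes\Phi)z=\tr\Phi=0$. If $a,b$ are the first two basis vectors, \eqref{gauss} gives
$$z^*\eta\wedge\eta^*z=(\lambda^2-1)\sum_{j\leq r}(\theta_{1j}\wedge\bar\theta_{1j}+\theta_{2j}\wedge\bar\theta_{2j}).$$
The left side is a sum of $n\leq2r-2$ decomposable forms, while the sum on the right has nonzero $(2r-1)$-th power. Hence $\lambda=1$. With $\eta_z(v)=\eta(v)^*z\in\C^n$, equation \eqref{gauss} becomes
\begin{equation}\label{gauss2}
\langle\eta_z(w),\eta_{z'}(v)\rangle-\langle\eta_z(v),\eta_{z'}(w)\rangle=z'^*(I_r\otimes\Phi(v,w))z
\end{equation}
for all $z,z'\in\C^r\otimes\C^2$. For $z=z'\in\mathcal Z$ it says that the Hermitian product is real on $\eta_z(V)$. So $\eta_z$ has real rank at most $n$.

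Fix $z\in\mathcal Z$ for which this rank is maximal, and put $\mathcal N=\ker\eta_z$. It has real codimension at most $2r-2$ in $V$. We claim that $\eta$ vanishes on $\mathcal N$. Let $v\in\mathcal N$ and $z'\in T_z\mathcal Z$. By \eqref{regular}, $\eta_{z'}(v)=\eta_z(w)$ for some $w$, and so
\begin{equation}\label{norm}
|\eta_{z'}(v)|^2=z'^*(I_r\otimes\Phi(v,w))z .
\end{equation}
The space $\{a,b\}^\perp\otimes\C^2$ is nonzero and tangent to $\mathcal Z$, and the right side of \eqref{norm} vanishes for $z'$ in it. Applying \eqref{gauss2} to pairs of vectors in this space gives $\Phi(v,\cdot)=0$. Now \eqref{norm} gives $\eta_{z'}(v)=0$ for all $z'\in T_z\mathcal Z$. These vectors span $\C^r\otimes\C^2$ over $\C$, which proves the claim.

Fix $w$ with $\eta(w)\neq0$, if there is one, and let $\Pi$ be the orthogonal projection onto the image of $\eta(w)$. Then $\Pi\neq0,I$. For $v\in\mathcal N$, \eqref{codazzi} gives $\hat v\,\overline{\eta(w)}=\eta(w)\sigma(v)$, so that $\Pi\hat v\bar\Pi=\hat v\bar\Pi$. Transposing and using $\hat v^t=-\hat v$, we get $\Pi\hat v=\hat v\bar\Pi$. Write $\Pi=\Pi_0\otimes I_2+\sum_{j=1}^3\Pi_j\otimes\mathsf s_j$, with Hermitian $\Pi_j$ and the Pauli matrices $\mathsf s_j$. Since $\mathsf s_j\epsilon=-\epsilon\bar{\mathsf s}_j$, every $v\in\mathcal N$ satisfies
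$$\Pi_0v=v\bar\Pi_0,\qquad\Pi_jv=-v\bar\Pi_j\quad(j=1,2,3).$$
After diagonalizing $\Pi_j$, with eigenvalues $t_i$, the second equation reads $(t_i+t_l)v_{il}=0$. If $t_1\neq0$, then for each $l$ it forces $v_{1l}=0$ or $v_{ll}=0$. These are $r$ complex conditions, too many for $\mathcal N$. Hence $\Pi=\Pi_0\otimes I_2$, where $\Pi_0$ is a projection of some rank $0<h<r$.

The first equation says that $v$ is block diagonal, which is $h(r-h)\geq r-1$ complex conditions. So $\mathcal N$ is exactly this space of block diagonal matrices, and $\mathcal N$ determines the pair $\{\Pi_0,I-\Pi_0\}$. Thus for every $w$ the image of $\eta(w)$ lies in one of two fixed spaces, ${\rm im}\,\Pi_0\otimes\C^2$ or $\ker\Pi_0\otimes\C^2$. A vector space is not the union of two proper subspaces, so one of them serves for all $w$. Hence $(b^*\otimes I_2)\eta=0$ for some $b\neq0$. By \eqref{codazzi} and Lemma \ref{cartan}, $\beta=\bar\eta$ has type $(1,0)$. Finally $\tr(\eta\wedge\eta^*)=r\tr\Phi=0$, and evaluation on $(w,iw)$ gives $\eta=0$.
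\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{equal}, for almost every $x$ the map $df_x$ is $\lambda(x)$ times a complex linear or conjugate linear homomorphism preserving $|\cdot|$. So the K\"ahler forms satisfy $f^*\omega'=h\omega$, where $h=\lambda^2$ in the first case and $h=-\lambda^2$ in the second.

The mollifications of $f$ converge locally uniformly and in $W^{1,2}_{\rm loc}$. Their pull-backs of $\omega'$ therefore converge in $L^1_{\rm loc}$, and $f^*\omega'$ is closed as a current. Thus $dh\wedge\omega=0$. Since $\dim_\C\Omega\geq2$, the function $h$ is constant, and it is nonzero because $f$ is nonconstant. After conjugating the complex structure of $\Omega$ if necessary, $h>0$. Then $\bar\partial f=0$ weakly, so $f$ is holomorphic, and it is a homothety of the K\"ahler metrics.

We next use the Gauss equation as in \cite{M89,CU03}. On a pair of orthogonal minimal tripotents the holomorphic bisectional curvature of $\Omega$ vanishes, and so does that of $\Omega'$ on the image pair. Hence the second fundamental form vanishes on such pairs. By Lemma \ref{pairs}(2) it is zero.

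Normalize so that $0\in U$ and $f(0)=0$. As $f$ is totally geodesic, $T=df_0$ intertwines the curvature tensors. By \eqref{curv} it is a triple homomorphism. So is $T/\lambda$, whence $\lambda=1$. Near $0$ we have $f=\exp_0\circ\,T\circ\exp_0^{-1}=T$, and the identity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
In both cases $f$ is locally Lipschitz and preserves lengths. For a fixed $v\in V$, the equality $k_{\Omega'}(f(x);df_xv)=k_\Omega(x;v)$ holds for almost every $x$, by Rademacher's theorem and Fubini's theorem on lines parallel to $v$. Taking a countable dense set of $v$, we see that $f$ is conformal with $\lambda=1$. If $r\geq2$, Theorem \ref{main} applies.

Let $r=1$ and work on a small geodesic ball. By \eqref{vector-rank}, $|df(v)|=|v|$ almost everywhere, so $f$ does not increase Riemannian distances. The Riemannian distance equals $d^K$ on $\Omega$ and is at least $d^K$ on $\Omega'$. Hence $f$ preserves it, and maps geodesics to geodesics. At a point of differentiability we get $f=\exp\circ\,T\circ\exp^{-1}$ with $T=df_x$. So $f$ is real analytic and totally geodesic.

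For a unit vector $e$, put $p=Te$ and $q=T(ie)$. These are minimal tripotents. From $R(ie,e)e=-4ie$ and \eqref{curv} we get $\{p,p,q\}-\{p,q,p\}=2q$, which forces $q=\pm ip$. Thus $T$ is complex linear or conjugate linear, and we conclude as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The factor $\lambda$ is continuous. Let $U_0$ be a component of $\{\lambda>0\}$. On $U_0$, Proposition \ref{linear} gives $df=\lambda(\rho+S)$. Near any point choose smooth fields of minimal tripotents $b_j$ which form a real basis and satisfy $\|Sb_j\|<1$ at that point. Then $\lambda$ is the simple largest singular value of $df(b_j)$, and $\rho b_j$ is the corresponding tripotent. So $\lambda$ and $\rho$ are $C^1$. After conjugating $\Omega$ if necessary, $\rho$ is complex linear throughout $U_0$.

By (J3), every frame is tangent to a totally geodesic copy of $\Omega^{III}_r$. Proposition \ref{parallel}, applied to the restriction of $f$, gives $(\nabla_w\rho)v=0$ whenever $v,w$ lie in the complex span of a frame. Split this tensor into its complex linear and conjugate linear parts in $w$. The first vanishes by Lemma \ref{pairs}(2). The second is sesquilinear and vanishes for $v=w$, so it is zero as well. Thus $\nabla\rho=0$.

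Normalize so that $0\in U_0$ and $f(0)=0$. Let $W'=\rho_0(V)$ and $W''=\{y\in W:y\perp W'\}$, and let $\Omega_1,\Omega_2$ be the unit balls of these subtriples. Then $\Omega_1\times\Omega_2\subset\Omega'$ is totally geodesic. Along the image of any path from $0$ to $x$ in $U_0$, parallel transport carries $W'$ to the image of $\rho_x$, and $W''$ to a space containing the image of $S_x$. So the development of the image path lies in $W'\oplus W''$, and the path itself stays in $\Omega_1\times\Omega_2$.

Hence $f=(F,\varphi)$ on $U_0$, with $dF=\lambda\rho$ and $d\varphi=\lambda S$. By Theorem \ref{main}, $F$ extends to a standard embedding onto $\Omega_1$, and $\lambda=1$ on $U_0$. Then $U_0$ is closed in $U$, so $U_0=U$. Since $S$ is a contraction, $\varphi$ does not increase the metric. The last assertion holds because the Kobayashi distance of $\Omega'$ restricts on $\Omega_1\times\Omega_2$ to the maximum of the distances of the factors.
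\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Write $\Omega^{III}_r={\rm Sp}(r,\R)/{\rm U}(r)$, using real $2r\times2r$ matrices, and put
$$f(g\,{\rm U}(r))=(c+i)\,gg^t,\qquad c=\sqrt{\lambda^2-1}.$$
This map takes values in the half-space model of $\Omega^{III}_{2r}$, and it is equivariant for the automorphisms $Z\mapsto gZg^t$. A tangent vector at the base point is a symmetric matrix $X\in\mathfrak{sp}(r,\R)$, whose Kobayashi length is its operator norm. Since $df(X)=2(c+i)X$, formula \eqref{tube} gives the factor $|c+i|=\lambda$.
\end{proof}

The construction for (2) is in the spirit of Nash \cite{N56}. Burago--Ivanov \cite{BI94} embed Finsler manifolds isometrically in suitably chosen normed spaces; here the metric of the target is prescribed.

\begin{proof}[Proof of Theorem \ref{examples}(2)]
We construct positive matrices $Y(x)$ such that $\frac12Y^{-1}dY(v)$ has spectral radius $k_\Omega(x;v)$, attained only on a subspace that moves with $x$. Let $b_1,\dots,b_d$ be a real orthonormal basis of $V$, with coordinates $x_i$, and let $r=\rk\Omega$.

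\smallskip
\emph{Step 1: a strict contraction.}
Identify $V$ with $\mathfrak p$ in the Cartan decomposition of the Lie algebra $\mathfrak g$ of ${\rm Aut}(\Omega)$. The operator $t(v)=\frac12{\rm ad}\,v$ on $\mathfrak g^\C$ is Hermitian and has norm $\|v\|$. Fix $0<\varepsilon<1/r$, and let $Z$ be the symmetric real trilinear map with
$$Z(b,b,b)=t(b)^3+\varepsilon|b|^2t(b).$$
Suppose that $\|v\|\leq1$, $|b|=|\xi|=1$ and $t(v)\xi=\xi$. With $y=t(b)\xi$,
\begin{align*}
3\langle Z(b,b,v)\xi,\xi\rangle
&=2|y|^2+\langle t(v)y,y\rangle+\varepsilon+2\varepsilon\,{\rm Re}\langle b,v\rangle\,\langle y,\xi\rangle\\
&\geq|y|^2+\varepsilon-2\varepsilon\sqrt r\,|y|>0 .
\end{align*}
By compactness and the symmetry $v\mapsto-v$, there are $\delta>0$ and $\kappa<1$ such that $\|t(v)-\delta Z(b,b,v)\|\leq\kappa$ whenever $\|v\|\leq1$ and $|b|=1$. Put $X_{ij}(v)=\delta_{ij}t(v)-\delta Z(b_i,b_j,v)$.

We need such a bound for the block matrix $(X_{ij})$, and we obtain it by the averaging used in mean field theory \cite{RW89}. For an operator $X$ on $\mathfrak g^\C$, let $X^{(n)}$ be the average of its actions on the $n$ factors of $E=(\mathfrak g^\C)^{\otimes n}$. Commutators of such averages are $O(1/n)$. So modulo null sequences, the sequences $(X^{(n)})_n$ generate a commutative $C^*$-algebra, and each of its characters gives a state $\phi$ on ${\rm End}(\mathfrak g^\C)$. For $\|v\|\leq1$, the real symmetric matrix $(\phi(X_{ij}(v)))$ has norm at most $\kappa$. Hence $\limsup_n\|(X_{ij}(v)^{(n)})\|\leq\kappa$. By equicontinuity in $v$ we can fix $n$ such that $S(v)=(X_{ij}(v)^{(n)})$ satisfies
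\begin{equation}\label{strict}
\|S(v)\|<\|v\|\qquad(v\neq0).
\end{equation}

The equivariant isometry $v\mapsto t(v)^{(n)}$ defines a parallel $1$-form $T=\sum T_i\,dx_i$, with values in the Hermitian endomorphisms of the homogeneous bundle with fibre $E$. It satisfies $\|T(v)\|=k_\Omega(x;v)$. In a unitary frame with connection form $\sum A_i\,dx_i$, the expression $\partial_iT_j+[A_i,T_j]$ is symmetric in $i,j$.

\smallskip
\emph{Step 2: the map.}
Let $H$ be a direct sum of copies of $E$ indexed by the monomials of degree at most two in $d$ variables. We denote these indices by $0$, $i$ and $ij$, and we identify $E$ with the summand of index $0$. Multiplication by the $i$-th variable, truncated in degree three, defines commuting operators $L_i$ on $H$. For a Hermitian block matrix $P(x)$ on $H$, put $L(x)=\sum x_iL_i$ and
$$Y=e^{-L(x)^*}Pe^{-L(x)},\qquad D_iP=\partial_iP-L_i^*P-PL_i .$$
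Then $Y^{-1}\partial_iY=e^{L(x)}(P^{-1}D_iP)e^{-L(x)}$.

Put $p_j=-A_j-T_j$ and $c_{ji}=\partial_ip_j-2p_jT_i$. By Step 1,
$$c_{ji}+c_{ji}^*=-2\partial_iT_j+2[A_j,T_i]+2(T_iT_j+T_jT_i)$$
is symmetric in $i,j$. Hence $c_{ji}^*-c_{ij}$ is symmetric in $i,j$ and skew-Hermitian. For Hermitian functions $h_{ij}=h_{ji}$, chosen below, put $q_{ij}=h_{ij}+\frac12(c_{ji}^*-c_{ij})$. For a large constant $\Lambda$ define
\begin{gather*}
P_{0,0}=I,\qquad P_{j,0}=p_j,\qquad P_{ij,0}=-q_{ij},\qquad P_{j,i}=c_{ji}+q_{ij},\\
P_{ij,l}=-\partial_lq_{ij}+2q_{ij}T_l,\qquad P_{ij,lm}=\Lambda^4\delta_{ij,lm}I .
\end{gather*}
Here $\delta_{ij,lm}$ is $1$ if the two monomials agree and $0$ otherwise. We have $P_{j,i}^*=P_{i,j}$, so these blocks determine a Hermitian matrix $P$. Substitution gives $(D_iP)_{\alpha,0}=2P_{\alpha,0}T_i$ for every index $\alpha$. Wherever $P$ is invertible, this means that
\begin{equation}\label{exact}
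\tfrac12P^{-1}D_iP\ \text{ preserves $E$ and acts on it as }T_i .
\end{equation}

Let $h_{ij}$ be the quadratic polynomial with
\begin{gather*}
h_{ij}(0)=\Lambda\delta_{ij}I,\qquad\partial_l\partial_mh_{ij}=-\Lambda^4\delta_{ij,lm}I,\\
\partial_lh_{ij}(0)=\tfrac23\Lambda\bigl(\delta_{ij}T_l+\delta_{jl}T_i+\delta_{il}T_j-\delta Z(b_i,b_j,b_l)^{(n)}\bigr),
\end{gather*}
where the $T_i$ are evaluated at $0$. At $x=0$, as $\Lambda\to\infty$, we have $P_{j,i}=\Lambda\delta_{ij}I+O(1)$ and
\begin{align*}
(D_lP)_{j,i}&=\partial_lh_{ij}+\partial_ih_{jl}+\partial_jh_{il}-2h_{jl}T_i-2T_jh_{il}+O(1)\\
&=2\Lambda X_{ij}(b_l)^{(n)}+O(1),\\
(D_mP)_{ij,l}&=-\partial_m\partial_lh_{ij}-P_{ij,lm}+O(\Lambda)=O(\Lambda).
\end{align*}
In both $P$ and $D_lP$, the blocks of degrees $(1,0)$ are $O(1)$, and those of degrees $(2,0)$ and $(2,1)$ are $O(\Lambda)$. The block of $D_lP$ of degrees $(2,2)$ is zero. So if $G$ acts as $1,\Lambda^{-1/2},\Lambda^{-2}$ in degrees $0,1,2$, then at $x=0$
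$$GPG\to I,\qquad\tfrac12G(D_lP)G\to T_l\oplus S(b_l)\oplus0 .$$

Fix a large $\Lambda$, and then a small geodesic ball $U$ about $0$. On $U$ the matrix $P$ is positive. By \eqref{strict}, for $v\neq0$ the operator induced by $\frac12P^{-1}\sum v_iD_iP$ on $H/E$ has spectral radius less than $k_\Omega(x;v)$. By \eqref{exact} and \eqref{tube}, the map $f=iY$ preserves the infinitesimal Kobayashi metric.

\smallskip
\emph{Step 3: distances.}
Let $\gamma$ be the Riemannian geodesic between two distinct points of $U$, parametrized by Kobayashi length. Suppose that $f$ does not shorten the distance between them. By \eqref{tube} there is $\xi\neq0$ such that the derivative of $\frac12\log\xi^*Y(\gamma)\xi$ is identically $1$ or identically $-1$. Then $\xi$ is at all times an eigenvector of $\frac12Y^{-1}dY(\dot\gamma)$ with eigenvalue $\pm1$. By Step 2, $\zeta=e^{-L(\gamma)}\xi$ stays in $E$. But $\dot\zeta=-L(\dot\gamma)\zeta$ is a nonzero vector of degree one. This contradiction completes the proof.
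\end{proof}

\end{document}
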